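\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Weak continuity of the derivatives on p.c.f. fractals]{Weak Continuity of the Derivatives at Every Point of a P.C.F. Fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80.}
\keywords{derivatives on fractals, normal derivative, fractal Laplacian, local cut point, Liouville theorem}

\begin{abstract}
We study the normal derivatives, and Strichartz's other derivatives, of functions in the domain of the Laplacian on a p.c.f.\ self-similar set with a regular harmonic structure. Cao and Qiu showed, under hypotheses on the boundary and on the harmonic extension matrices, that these derivatives decay near a vertex where the normal derivative is zero. We remove these hypotheses and the vanishing condition, and we treat every point of the fractal, vertex or not. Along each branch at a point, the nearby normal derivatives are bounded by the derivative along the branch plus an error that tends to zero. We find the exact order of this error at every point. In particular, the normal derivatives of all functions in the domain tend to zero at $x$ if and only if $x$ is neither a boundary point nor a local cut point. For the other derivatives we give a necessary and sufficient condition for existence, boundedness and weak continuity.
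\end{abstract}
\maketitle

\section{Introduction}

Kigami's construction \cite{Ki1} provides a Laplacian on post critically finite (p.c.f.) self-similar sets, and with it a normal derivative at each vertex. Strichartz \cite{S} added further derivatives at vertices, and Teplyaev \cite{T} defined a gradient at generic points. The normal derivative is not a continuous function of the vertex, even for harmonic functions on the Sierpinski gasket. It does have a weak continuity property, found by Strichartz \cite{S} for harmonic functions and by Cao and Qiu \cite{CQ1} for the domain of the Laplacian. In this paper we determine at which points this property holds, and at what rate.

Let $K=\bigcup_{i=1}^NF_iK$ be a connected p.c.f.\ self-similar set in the sense of \cite{Ki1}, with boundary $V_0$, and let $N_0=\#V_0$. For a word $w$ of length $|w|=n$ we call $K_w=F_wK$ an \emph{$n$-cell} and the points of $F_wV_0$ its \emph{vertices}. The vertices of all $n$-cells form the set $V_n$. We fix a regular harmonic structure, with conductances $c_{pq}\ge0$ on $V_0$ and renormalization factors $r_i\in(0,1)$, and write $(\E,\F)$ for its energy. We also fix a self-similar measure $\mu$ with weights $\mu_i>0$. The products of these numbers along a word $w$ are $r_w$ and $\mu_w$. Nothing else is assumed.

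Let $f\in\F$, and let $\nu$ be a finite signed measure without atoms. We write $\Delta f=\nu$ if $\E(f,\varphi)=-\int\varphi\,d\nu$ for all $\varphi\in\F$ that vanish on $V_0$. If $\nu=g\mu$ with $g$ continuous, then $f\in\dom(\Delta_\mu)$ and $\Delta_\mu f=g$, and we put $\|f\|=\|f\|_\infty+\|g\|_\infty$. The \emph{normal derivative} at a vertex $y$ of $K_w$ is
\begin{equation}\label{normal}
\partial^wf(y)=\lim_{l\to\infty}\partial^{w,l}f(y),\qquad
\partial^{w,l}f(y)=\sum_{v,\,p}r_v^{-1}\sum_{q\in V_0}c_{pq}\bigl(f(y)-f(F_vq)\bigr),
\end{equation}
where $v$ runs over the words of length $l$ beginning with $w$, and $p$ over the points of $V_0$ with $F_vp=y$. For the empty word we write $\partial f(y)$.

The main theorem of Cao and Qiu \cite[Theorem 1.4]{CQ1} is as follows. Suppose that each boundary point $v_j$ is fixed by one of the maps, say $F_j$, that two $1$-cells share at most one point, and that $c_{pq}>0$ for $p\ne q$. Suppose also that the matrix $M_j$ of the map $h\mapsto h\circ F_j$ on harmonic functions is diagonalizable, with real nonzero eigenvalues $1,r_j,\lambda_{j3},\dots,\lambda_{jN_0}$ in decreasing order of modulus. If $f\in\dom(\Delta_\mu)$ has zero normal derivative at a vertex $F_wv_j$, then its normal derivatives in $F_wF_j^mK$ are
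\begin{equation}\label{CQ}
O(\mu_j^m),\qquad O(m\mu_j^m)\qquad\text{or}\qquad O\bigl((|\lambda_{j3}|/r_j)^m\bigr),
\end{equation}
according as $r_j\mu_j$ is greater than, equal to or less than $|\lambda_{j3}|$.

On a general p.c.f.\ set the vanishing of the normal derivative does not imply any decay (Example \ref{hata}), and at a point which is not a vertex there is no normal derivative. The following notion deals with both difficulties.

An \emph{address} of $x\in K$ is an infinite word $\omega$ such that $x\in U_n:=K_{[n]}$ for all $n$, where $[n]=\omega_1\cdots\omega_n$. By Lemma \ref{branches} there is $n_0$ such that no other address of $x$ begins with $[n_0]$, and each component of $U_{n_0}\setminus\{x\}$ meets every $U_n$, $n\ge n_0$, in a connected set.

\begin{definition}\label{def}
A \emph{branch} $B$ at $x$ along $\omega$ is a sequence $B_n=B_{n_0}\cap U_n$, $n\ge n_0$, where $B_{n_0}$ is a component of $U_{n_0}\setminus\{x\}$. If $\Delta f=\nu$, the \emph{derivative of $f$ along $B$} is
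\[
\partial_Bf(x)=\nu(B_n)-\sum_{y\in B_n\cap F_{[n]}V_0}\partial^{[n]}f(y),
\]
which does not depend on $n\ge n_0$. The size of the normal derivatives on $B_m$ is
\[
N_m(f)=\sup\bigl\{|\partial^wf(y)|:\ w\text{ begins with }[m],\ y\in B_m\cap F_wV_0\bigr\}.
\]
\end{definition}

In electrical terms, $\partial_Bf(x)$ is the current passing through $x$ into the branch $B$. In the setting of \cite{CQ1}, each address of a vertex has one branch, and $\partial_Bf(x)$ is the normal derivative. A point has two or more branches, counted over all its addresses, exactly when it is a \emph{local cut point}, that is, when its removal disconnects some connected open neighborhood of it.

We prove four theorems. The first is the weak continuity property at an arbitrary point.

\begin{theorem}\label{thmA}
(a) Let $\Delta f=\nu$ be a finite signed measure without atoms. Then the normal derivatives of $f$ are uniformly bounded, and for every $x\in K$ and every branch $B$ at $x$,
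\[
N_0^{-1}|\partial_Bf(x)|\le\lim_{m\to\infty}N_m(f)\le|\partial_Bf(x)|.
\]
Hence $\partial^wf(y)\to0$ as $y\to x$, $y\ne x$, if and only if $\partial_Bf(x)=0$ for all branches at $x$.

(b) If $x\notin V_0$ and $x$ is not a local cut point, this convergence holds for all such $f$. At every other point it fails for some $f\in\dom(\Delta_\mu)$.
\end{theorem}

To state the rate, fix $n_1>n_0$ so large that $U_{n_1}$ contains neither the whole of $B_{n_0}$ nor a vertex of $U_{n_0}$ other than $x$. For $n\ge n_1$, let $\Gamma_n$ be the set of points of $B_n$ that lie in an $n$-cell other than $U_n$. Let $Z_n$ be the space of harmonic functions on $U_n$ whose normal derivatives vanish on $F_{[n]}V_0\setminus\Gamma_n$. For $n_1\le n\le m$ put
\[
A(n,m)=\sup\bigl\{r_{[m]}^{-1}\osc(h,U_m):\ h\in Z_n,\ \osc(h,U_n)\le r_{[n]}\bigr\},
\]
where $\osc(h,U)=\sup_Uh-\inf_Uh$. This is the norm, on a subspace and modulo constants, of the product of the normalized harmonic extension matrices belonging to $\omega_{n+1},\dots,\omega_m$. Define
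\begin{equation}\label{eps}
\eps_m=\eps_m(B)=\mu(B_m)+\sum_{n=n_1}^m\mu_{[n]}A(n,m).
\end{equation}

\begin{theorem}\label{thmB}
Let $x\in K$ and let $B$ be a branch at $x$. Then $\eps_m\to0$, and there is $c>0$ such that the following hold for all $m\ge n_1$.

(a) $N_m(f)\le|\partial_Bf(x)|+c\,\eps_m\|f\|$ for all $f\in\dom(\Delta_\mu)$.

(b) $N_m(f)\ge c^{-1}\eps_m$ for some $f\in\dom(\Delta_\mu)$ with $\|f\|\le1$ and $\partial_Bf(x)=0$.

Moreover, if $0<\delta_m\to0$, there is a single $f\in\dom(\Delta_\mu)$ with $\partial_Bf(x)=0$ for which $N_m(f)$ is not $O(\delta_m\eps_m)$.
\end{theorem}

The rate is explicit when $\omega=\tau vvv\cdots$ is eventually periodic, as every address of a vertex is. Let $x'$ be the fixed point of $F_v$ and let $m_k=|\tau|+k|v|$. After lengthening $\tau$ and replacing $v$ by a power, we have $|\tau|\ge n_1$ and $B_{m_k}=F_\tau F_v^kB'$ for all $k\ge0$, where $B'$ is a component of $K\setminus\{x'\}$. The map $Th=r_v^{-1}h\circ F_v$ acts on
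\[
Z'=\{h\text{ harmonic on }K:\ h(x')=0,\ \partial h(p)=0\text{ for }p\in V_0\setminus B'\}.
\]
Let $\kappa$ be its spectral radius, with $\kappa=0$ if $Z'=\{0\}$. Let $s$ be the largest size of a Jordan block for an eigenvalue of modulus $\kappa$.

\begin{theorem}\label{thmC}
In this situation $\kappa<1$, and as $k\to\infty$,
\[
\eps_{m_k}\asymp
\begin{cases}
\mu_v^k,&\text{if }\kappa<\mu_v,\\
k^s\mu_v^k,&\text{if }\kappa=\mu_v,\\
k^{s-1}\kappa^k,&\text{if }\kappa>\mu_v.
\end{cases}
\]
\end{theorem}

The estimate \eqref{CQ} is the case $v=j$, $\kappa=|\lambda_{j3}|/r_j$, $s=1$, $\partial_Bf(x)=0$.

We turn to the other derivatives. Let $v_j\in V_0$ be fixed by $F_j$, and let $\beta$ be a left eigenvector of $M_j$ with a real or complex eigenvalue $\lambda\notin\{0,1\}$. Following \cite{S}, the corresponding derivative at $F_wv_j$ is
\[
d^w_\beta f=\lim_{n\to\infty}r_w^{-1}\lambda^{-n}\beta f|_{F_wF_j^nV_0}.
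\]
Put $a_\beta(z)=\lambda^{-1}\beta G(\cdot,z)|_{F_jV_0}$, where $G$ is the Dirichlet Green's function. For a continuous, concave, increasing function $\varpi$ on $[0,1]$ with $\varpi(0)=0$, let $\X_\varpi$ consist of the $f\in\dom(\Delta_\mu)$ such that $\osc(\Delta_\mu f,K_w)\le C\varpi(r_w)$ for some $C$ and all $w$. Its norm is $\|f\|$ plus the least such $C$.

\begin{theorem}\label{thmD}
Let $\X$ be either $\dom(\Delta_\mu)$ or $\X_\varpi$. The following are equivalent.

(i) The derivative $d_\beta^\emptyset f$ at $v_j$ exists for every $f\in\X$.

(ii) For every $f\in\X$ all the derivatives $d^w_\beta f$ exist and are uniformly bounded. Moreover, for every address $\omega$ of every $x\in K$ there is $c$ such that, for large $m$ and all $w$ beginning with $[m]$,
\[
|d^w_\beta f|\le c\sum_{B\text{ along }\omega}\bigl(|\partial_Bf(x)|+\eps_m(B)\|f\|_\X\bigr).
\]

(iii) Either $r_j\mu_j<|\lambda|$, or else $\X=\X_\varpi$, $\int a_\beta\,d\mu=0$ and
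\[
\sum_{k\ge0}\bigl(r_j\mu_j/|\lambda|\bigr)^k\varpi(r_j^k)<\infty.
\]
\end{theorem}

This contains Theorems 1.5(b) and 1.6(b) of \cite{CQ1}, and shows that their assumption $r_i\mu_i<|\lambda_{iN_0}|$ is necessary.

Some related work should be mentioned. The uniform boundedness in Theorem \ref{thmA} is essentially known. See \cite{S}, the appendix of \cite{T}, Kigami's Lipschitz estimate in the resistance metric \cite{Ki2}, and the recent paper \cite{GS}. Generalized eigenspaces are used to describe tangents at vertices by Rogers and Strichartz \cite{RS} and by Cao and Qiu \cite{CQ2}, so the Jordan blocks in Theorem \ref{thmC} are to be expected from their work. At points other than vertices, \cite{T,PT,BFMRS} study the existence of gradients. They assume invertible extension matrices, and impose conditions on the address or on the measure. On the Vicsek set, a gradient along the skeleton is studied in \cite{BC}. We have not found the characterization by local cut points, or a two-sided rate at every point, in earlier work.

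The main step is a Liouville theorem for bounded harmonic functions on a branch. It does not follow from a Harnack inequality on annuli, because the annuli around a point may be disconnected over arbitrarily long ranges of scales. Section 2 collects basic results, and Section 3 proves the Liouville theorem. Theorems \ref{thmA}--\ref{thmC} are proved in Section 4, and Theorem \ref{thmD} in Section 5.

\section{Basic results on branches and potentials}

We use the following facts from \cite[Chapters 1--3]{Ki1}. Cells are connected and their diameters tend to zero with the level, so $K$ is locally connected. If neither of the words $v,w$ begins with the other, then $K_v\cap K_w=F_vV_0\cap F_wV_0$. Also $V_0\cap K_w\subset F_wV_0$. The number of addresses of a point is at most a constant $N_*$. The graph on $V_0$ with the edges $\{c_{pq}>0\}$ is connected, and harmonic functions obey the maximum principle.

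The space $\F$ consists of the continuous functions whose graph energies $\E_l$ are bounded, and it is dense in $C(K)$. Modulo constants it is a Hilbert space, in which the piecewise harmonic functions are dense. If $u$ is harmonic on each $l$-cell, then $\E(u,\cdot)=\E_l(u,\cdot)$. With $\E^w(u,\varphi)=r_w^{-1}\E(u\circ F_w,\varphi\circ F_w)$ we have $\E=\sum_{|w|=n}\E^w$ and $\osc(u,K_w)^2\le c\,r_w\E^w(u)$. The resistance metric $R$ induces the topology of $K$, and $R\le c\,r_w$ on $K_w\times K_w$. We write $H_p$ for the harmonic function equal to $1$ at $p\in V_0$ and to $0$ on the rest of $V_0$.

We say that $u\in\F$ has the \emph{source} $\sigma_u$, a finite signed measure, if $\E(u,\varphi)=\int\varphi\,d\sigma_u$ for all $\varphi\in\F$. A source has total mass zero. By the Riesz theorem, every finite signed measure of total mass zero is the source of a function, which is unique up to a constant. The function $g_{ab}$ with source $\delta_a-\delta_b$ and $g_{ab}(b)=0$ satisfies $0\le g_{ab}\le R(a,b)$; see \cite{Ki2}. This gives Kigami's estimate
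\begin{equation}\label{lip}
|u(a)-u(b)|=\Bigl|\int g_{ab}\,d\sigma_u\Bigr|\le\tfrac12R(a,b)\|\sigma_u\|,
\end{equation}
where $\|\sigma\|$ is the total variation. The source $\sigma^w_u$ on a cell $K_w$ is defined in the same way from $\E^w$. By scaling, if $v$ begins with $w$ and $h$ is harmonic on $K_w$,
\begin{equation}\label{osc}
\osc(u,K_v)\le c\,r_v\|\sigma_u^w\|,\qquad \|\sigma^w_h\|\le c\,r_w^{-1}\osc(h,K_w).
\end{equation}

If $\Delta f=\nu$, the Gauss--Green formula takes the form
\begin{equation}\label{GG}
\sigma_f^w=\sum_{y\in F_wV_0}\partial^wf(y)\,\delta_y-\nu|_{K_w}.
\end{equation}
Indeed, $\partial^{w,l}f(y)=\E^w(f,\psi_l)$, where $\psi_l$ is the piecewise harmonic tent function of level $l$ at $y$. The number $\E^w(f,\psi_l)+\int_{K_w}\psi_l\,d\nu$ does not depend on $l$, and the integral tends to zero since $\nu$ has no atoms. In particular $\|\sigma_f\|\le c\|f\|$ on $\dom(\Delta_\mu)$.

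\begin{lemma}\label{branches}
For every address of a point $x$, an integer $n_0$ as described before Definition \ref{def} exists. The point $x$ has finitely many branches, and it has at least two if and only if it is a local cut point. The set $K\setminus\{x\}$ has finitely many components.
\end{lemma}

\begin{proof}
For large $n$ no other address of $x$ begins with $[n]$, and then $U_m$ is a neighborhood of $x$ in $U_n$ for $m\ge n$. The components of $U_n\setminus\{x\}$ are open in $U_n$. Each of them accumulates at $x$, because $U_n$ is connected, and so contains a component of $U_m\setminus\{x\}$. Given finitely many of them, take $m$ so large that none lies in $U_m$. Being connected, each then contains a vertex of $U_m$. Thus the number of components is at most $N_0$. It is nondecreasing in $n$, hence eventually constant, and this gives $n_0$.

For large $n$ the $n$-cells containing $x$ meet only at $x$. Their union is a neighborhood of $x$, and after removing $x$ its components are the sets $B_n$ of all the branches. If $O$ is a connected open neighborhood of $x$, every component of $O\setminus\{x\}$ accumulates at $x$, and so contains $B_n$ for some branch and all large $n$. The remaining assertions follow.
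\end{proof}

\begin{lemma}\label{glue}
Let $y\in K$ and let $Q$ be a union of components of $K\setminus\{y\}$. Suppose that $u$ has a source, and let $u^Q$ equal $u$ on $Q$ and $u(y)$ elsewhere. Then $u^Q\in\F$ and
\[
\sigma_{u^Q}=\sigma_u|_Q-\sigma_u(Q)\,\delta_y.
\]
In particular, if $\sigma_u$ is carried by one component of $K\setminus\{y\}$, then $u$ is constant outside that component.
\end{lemma}

\begin{proof}
For $\varphi\in\F$, let $e_l(\varphi)$ be the sum of $\E^w(\varphi)$ over the $l$-cells containing $y$. If $\varphi$ is piecewise harmonic, \eqref{osc} gives $\E^w(\varphi)=O(r_w)$, so $e_l(\varphi)\to0$. By density this holds for all $\varphi\in\F$.

The function $\varphi^Q$ is continuous. An $l$-cell not containing $y$ lies in $Q$ or is disjoint from $Q$. On an $l$-cell $K_w$ containing $y$ we have $\osc(\varphi^Q,K_w)\le\osc(\varphi,K_w)$, so this cell contributes at most $c\,\E^w(\varphi)$ to $\E_l(\varphi^Q)$. Hence $\varphi^Q\in\F$, and
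\[
|\E_l(u^Q,\varphi)-\E_l(u,\varphi^Q)|\le c\,\bigl(e_l(u)e_l(\varphi)\bigr)^{1/2}\to0.
\]
Thus $\E(u^Q,\varphi)=\int\varphi^Q\,d\sigma_u$, which is the stated formula. For the last assertion, let $Q$ be the union of the other components.
\end{proof}

\begin{lemma}\label{flux}
Let $\Delta f=\nu$. Then $\partial_Bf(x)=-\sigma_f^{[n]}(B_n)$ does not depend on $n\ge n_0$. The sum of $\partial_Bf(x)$ over the branches along $\omega$ is $\partial^{[n]}f(x)$ if $x$ is a vertex of $U_n$, and $0$ otherwise. The sum over all branches at $x$ is $\partial f(x)$ if $x\in V_0$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The formula is \eqref{GG}. We have $\sigma_f^{[n]}=\sum_i\sigma_f^{[n]i}$. For $i\ne\omega_{n+1}$, the cell $K_{[n]i}$ lies in $B_n$ or is disjoint from it, and its source has mass zero. Therefore $\sigma_f^{[n]}(B_n)=\sigma_f^{[n+1]}(B_{n+1})$. Since $\sigma_f^{[n]}$ has mass zero, the sum over the branches along $\omega$ is $\sigma_f^{[n]}(\{x\})$. Adding over the addresses gives $\sigma_f(\{x\})$.
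\end{proof}

To construct examples we use splines, in the spirit of \cite{SU}.

\begin{lemma}\label{spline}
Given numbers $s_p,t_p$ for $p\in V_0$, there is $\chi\in\dom(\Delta_\mu)$, depending linearly on them, such that $\chi(p)=s_p$, $\partial\chi(p)=t_p$, and $\Delta_\mu\chi$ is piecewise harmonic and vanishes on $V_0$.
\end{lemma}

\begin{proof}
Let $h=\sum_p s_pH_p$ and $\chi=h-\int G(\cdot,z)g(z)\,d\mu(z)$. Then $\Delta_\mu\chi=g$ and $\partial\chi(p)=\partial h(p)+\int H_pg\,d\mu$. The $H_p$ are linearly independent, and the piecewise harmonic functions vanishing on $V_0$ are dense in $L^2(\mu)$. So these integrals can be prescribed with such a $g$.
\end{proof}

By \eqref{GG}, functions given on the $n$-cells fit together to an element of $\dom(\Delta_\mu)$ if their values and Laplacians agree at common vertices and their normal derivatives add up to zero at each point of $V_n\setminus V_0$. In particular, suppose that $f$ is in the domain of the Laplacian on one $n$-cell, and that its normal derivatives and its Laplacian vanish at the vertices of that cell. Using splines on the other $n$-cells, we can extend $f$ to an element of $\dom(\Delta_\mu)$, increasing the norm by a factor that depends only on $n$.

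\section{A Liouville theorem on a branch}

In this section $x$ is a point with an address $\omega$ for which $n_0=0$. Thus $\omega$ is its only address, and $B\cap U_n=B_n$ is connected for every component $B$ of $K\setminus\{x\}$ and every $n$.

We call the cells $K_{[n-1]i}$, $i\ne\omega_n$, the \emph{Whitney cells of generation $n$}. The Whitney cells form a locally finite cover of $K\setminus\{x\}$, and each point lies in at most $N_*$ of them. A function is \emph{harmonic on $K\setminus\{x\}$} if it is harmonic on every Whitney cell and, at every vertex of a Whitney cell, its normal derivatives with respect to the Whitney cells containing that vertex add up to zero. This includes the Neumann condition on $V_0\setminus\{x\}$.

\begin{theorem}\label{liouville}
A bounded harmonic function on $K\setminus\{x\}$ is constant on each component of $K\setminus\{x\}$.
\end{theorem}

For a component $B$, let $\Omega_n$ be the union of the Whitney cells of generation at most $n$ that lie in $B$. Then
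\[
\Omega_n=(B\setminus U_n)\cup\Gamma_n,\qquad \Omega_n\cap U_n=\Gamma_n .
\]
Every component of $\Omega_n$ meets $U_n$, since $K$ is connected. Suppose that $u$ is harmonic on the Whitney cells in $\Omega_n$, and that its normal derivatives add up to zero at their vertices outside $U_n$. The maximum principle for the finite network formed by these cells gives
\begin{equation}\label{max}
\min_{\Gamma_n}u\le u\le\max_{\Gamma_n}u\quad\text{on }\Omega_n.
\end{equation}

We will rescale $u$ to the cells $U_n$. The rescaled functions belong to the following class. Given $c_0>0$ and $\xi\in K$, let $\mathcal U(\xi)$ consist of the functions $u:K\setminus\{\xi\}\to[0,1]$ which are harmonic on every cell not containing $\xi$, whose normal derivatives add up to zero at each vertex outside $V_0\cup\{\xi\}$, and which satisfy
\begin{equation}\label{robin}
-c_0u(p)\le\partial u(p)\le c_0\bigl(1-u(p)\bigr),\qquad p\in V_0\setminus\{\xi\}.
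\end{equation}
The class is invariant under $u\mapsto1-u$.

\begin{lemma}\label{harnack}
(a) Let $\xi_n\to\xi$ and $u_n\in\mathcal U(\xi_n)$. If the vertices $a,b$ lie in the same component of $K\setminus\{\xi\}$, there is $C$ such that $u_n(a)\le Cu_n(b)$ for all large $n$.

(b) Let $Q$ be a component of $K\setminus\{\xi\}$, let $\xi'\in Q$, and let $u\in\mathcal U(\xi')$. Then
\[
|u(a)-u(\xi)|\le N_0c_0R(a,\xi)\qquad\text{for all }a\in K\setminus Q.
\]
\end{lemma}

\begin{proof}
(a) Join $a$ to $b$ by a compact connected subset of the component. For large $l$, the $l$-cells meeting this set, and the $l$-cells adjacent to those, avoid $\xi$. They therefore avoid $\xi_n$ for large $n$. So there is a path from $b$ to $a$ in the level $l$ network, with conductances $\gamma_{pz}$, at every vertex $p$ of which
\[
\sum_z\gamma_{pz}\bigl(u_n(p)-u_n(z)\bigr)\ge-c_0u_n(p).
\]
Since $u_n\ge0$, this gives $\gamma_{pz}u_n(z)\le(c_0+\sum_{z'}\gamma_{pz'})u_n(p)$. Apply this along the path.

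(b) Take $l$ so large that the $l$-cells containing $\xi'$ lie in $Q$. Let $\hat u$ be harmonic on each $l$-cell and equal to $u$ on $V_l\setminus\{\xi'\}$. Then $\hat u=u$ on $K\setminus Q$. Let $Q'=K\setminus(Q\cup\{\xi\})$. The source of $\hat u$ on $Q'$ is $\sum_{p\in V_0\cap Q'}\partial u(p)\delta_p$. By \eqref{robin} and Lemma \ref{glue}, the source of $\hat u^{Q'}$ has total variation at most $2N_0c_0$. Now use \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose that $u$ is not constant on the component $B$. We may assume that $\inf_Bu=0$, $\sup_Bu=1$, and $u=0$ on the other components. Put $x_n=F_{[n]}^{-1}x$ and $u_n=u\circ F_{[n]}$.

\emph{Step 1. There is $c_0$ such that $u_n\in\mathcal U(x_n)$ for all $n$.} Only \eqref{robin} needs proof. Let $y\ne x$ be a vertex of $U_n$. Then $\partial^{[n]}u(y)$ is minus the sum of the normal derivatives at $y$ with respect to the Whitney cells $K_v$ of generation at most $n$. So it is a sum of boundedly many terms $r_v^{-1}c_{pq}\bigl(u(F_vq)-u(y)\bigr)$. Here $r_v\ge r_{[n]}\min_ir_i$, and $-u(y)\le u(F_vq)-u(y)\le1-u(y)$. Multiplying by $r_{[n]}$ gives \eqref{robin}.

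\emph{Step 2. Choice of three vertices.} Fix $L$ such that $N_0c_0R(a,b)<1/5$ whenever $a,b$ lie in one $L$-cell. By \eqref{osc}, we can also fix $J$ such that a harmonic function on $K$ with values in $[0,1]$ has oscillation at most $1/10$ on each $J$-cell.

By \eqref{max}, there are $t_n,b_n\in F_{[n]}^{-1}\Gamma_n\subset V_0$ with $u_n(t_n)\to1$ and $u_n(b_n)\to0$. Since $B_n$ is connected, $u$ takes the value $1/2$ on $B_n$ for all large $n$. Hence, for infinitely many $n$, it takes this value on a Whitney cell of generation $n+L+1$. For such $n$ there is $z_n\in V_{L+1+J}\setminus\{x_n\}$, lying in the same $L$-cell as $x_n$, with
\begin{equation}\label{half}
2/5\le u_n(z_n)\le3/5.
\end{equation}
Pass to a subsequence along which $t_n=t$, $b_n=b$, $z_n=z$ and this $L$-cell are fixed, and $x_n\to\xi$. Then $N_0c_0R(z,\xi)<1/5$.

\emph{Step 3. The contradiction.} By Lemma \ref{harnack}(a), $t$ and $b$ do not lie in the same component of $K\setminus\{\xi\}$. On the other hand, both lie in the component $F_{[n]}^{-1}B_n$ of $K\setminus\{x_n\}$. So $x_n\ne\xi$. By Lemma \ref{branches}, we may assume that all $x_n$ lie in one component $Q$ of $K\setminus\{\xi\}$.

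We claim that $u_n(\xi)\to1$ if $t\notin Q$. This is clear if $t=\xi$. Otherwise $t$ lies in a component $Q'\ne Q$. Lemma \ref{harnack}(a), applied to $1-u_n$, shows that $u_n(a)\to1$ for every vertex $a\in Q'$. Such vertices come arbitrarily close to $\xi$, so Lemma \ref{harnack}(b) proves the claim. In the same way, $u_n(\xi)\to0$ if $b\notin Q$.

It follows that exactly one of $t,b$ lies in $Q$. Replacing $u$ by $1-u$ if necessary, we may assume that $b\in Q$ and $u_n(\xi)\to1$. If $z\in Q$, then $u_n(z)\to0$ by Lemma \ref{harnack}(a). If $z\notin Q$, then $\liminf u_n(z)\ge4/5$ by Lemma \ref{harnack}(b). Both contradict \eqref{half}.
\end{proof}

\section{Boundedness and weak continuity of normal derivatives}

We first represent a normal derivative by a kernel. Let $y\in F_wV_0$ and $l\ge|w|$. Write \eqref{normal} as $\partial^{w,l}u(y)=\sum_z\gamma_z(u(y)-u(z))$, where the $\gamma_z$ are the conductances of some of the level $l$ edges at $y$. The \emph{kernel} of $(y,w,l)$ is the function $D$, defined up to a constant, with source $\sum_z\gamma_z(\delta_y-\delta_z)$. Evaluating $\E(u,D)$ in two ways gives
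\begin{equation}\label{kernel}
\partial^{w,l}u(y)=\int D\,d\sigma_u,\qquad D(a)-D(b)=\partial^{w,l}g_{ab}(y).
\end{equation}
The next proof is the electrical argument of the appendix of \cite{T}.

\begin{lemma}\label{one}
Every kernel satisfies $\osc(D,K)\le1$. Hence $|\partial^wf(y)|\le\frac12\|\sigma_f\|$ whenever $\Delta f=\nu$.
\end{lemma}

\begin{proof}
Since $D$ is harmonic on each $l$-cell, it suffices to bound $D(a)-D(b)$ for $a,b\in V_l$. Let $u=g_{ab}$, and let $\varphi$ be the indicator function of $\{u\ge u(y)\}$ on $V_l$. Then $\E_l(u,\varphi)=\varphi(a)-\varphi(b)\le1$. Every edge contributes a nonnegative term to $\E_l(u,\varphi)$, so $\sum_z\gamma_z(u(y)-u(z))^+\le1$. Now use \eqref{kernel}.
\end{proof}

Fix $x$, $\omega$ and $B$. From now on, constants may depend on them. Replacing $f$ by $r_{[n_0]}^{-1}f\circ F_{[n_0]}$ does not change the normal derivatives. By Lemma \ref{one}, it increases $\|\sigma_f\|$ by at most a constant factor. So we assume that $n_0=0$ and use the notation of Section 3. Then $B$ is a component of $K\setminus\{x\}$, $U_{n_1}\cap V_0\subset\{x\}$, and $\Gamma_n\ne\emptyset$ for $n\ge n_1$. The functions constructed for lower bounds will be extended to the original set as explained after Lemma \ref{spline}.

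\begin{lemma}\label{restrict}
Let $k\le n$ and $n\ge n_1$. If $u$ is a function on $U_k$ whose source $\sigma^{[k]}_u$ is carried by $\Omega_n$, then $u|_{U_n}\in Z_n$. Consequently, for $n_1\le k\le n\le m$,
\begin{equation}\label{sub}
A(n,m)\le c,\qquad A(k,m)\le c\,A(n,m).
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is harmonic on $U_n$, and by Lemma \ref{glue} it is constant outside $B$. Let $y\notin\Gamma_n$ be a vertex of $U_n$. If $y\notin B\cup\{x\}$, then $u$ is constant near $y$. Otherwise $y$ lies in no other $n$-cell, so the level $n$ tent function $\psi$ at $y$ vanishes outside $U_n$ and on $\Omega_n$. Then $\partial^{[n]}u(y)=\int\psi\,d\sigma^{[k]}_u=0$. In both cases the normal derivative is zero.

The first bound in \eqref{sub} follows from \eqref{osc}. As $\Gamma_k\subset\Omega_n$, restriction maps $Z_k$ into $Z_n$. So $A(k,m)\le A(k,n)A(n,m)$.
\end{proof}

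Call $D$ an \emph{$m$-kernel} if it is the kernel of $(y,w,l)$, where $w$ begins with $[m]$, $y\in B_m\cap F_wV_0$, and $l$ is so large that the $l$-cells at $y$ lie in $B$. Its source is carried by $B_m$. We normalize it by $D(x)=0$. Then $|D|\le1$, and $D=0$ outside $B$ by Lemma \ref{glue}. For each $y\in\Gamma_m$, fix an $m$-kernel $D_{m,y}$ with $w=[m]$.

\begin{lemma}\label{dual}
Let $n_1\le n\le m$. Every $m$-kernel satisfies $\osc(D,\Omega_n)\le cA(n,m)$. Conversely,
\[
A(n,m)\le c\sum_{y\in\Gamma_m}\osc(D_{m,y},\Gamma_n).
\]
\end{lemma}

\begin{proof}
Let $a,b\in\Omega_n$. Then $g_{ab}|_{U_n}\in Z_n$ by Lemma \ref{restrict}, and $\osc(g_{ab},U_n)\le c\,r_{[n]}$ by \eqref{osc}. Since $g_{ab}$ is harmonic on $U_m$, \eqref{kernel} and \eqref{osc} give
\[
|D(a)-D(b)|=|\partial^wg_{ab}(y)|\le c\,r_{[m]}^{-1}\osc(g_{ab},U_m)\le cA(n,m).
\]

For the converse, let $h\in Z_n$ satisfy $\osc(h,U_n)\le r_{[n]}$ and $h(x)=0$. By Lemma \ref{glue}, $h$ vanishes outside $B$. Extend $h$ to $K$ by zero outside $B$, and on $\Omega_n$ by minimizing the energy with the given values on $\Gamma_n$. The extension satisfies $|h|\le r_{[n]}$ by \eqref{max}, and its source is carried by $\Gamma_n$. Each atom of the source is a sum of at most $N_*$ normal derivatives, taken with respect to cells $K_v$ on which $h$ is harmonic and for which $r_v\ge r_{[n]}\min_ir_i$. Hence $\|\sigma_h\|\le c$. Since $\sigma_h$ has mass zero, \eqref{kernel} gives
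\[
|\partial^{[m]}h(y)|\le c\,\osc(D_{m,y},\Gamma_n),\qquad y\in\Gamma_m.
\]
The other normal derivatives at the vertices of $U_m$ vanish, because $h|_{U_m}\in Z_m$. The result follows from \eqref{osc}.
\end{proof}

\begin{lemma}\label{decay}
For each $n\ge n_1$, $A(n,m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{dual} gives $\delta>0$ and $m$-kernels $D_m$, for infinitely many $m$, with $\osc(D_m,\Gamma_n)\ge\delta$. Each $D_m$ is bounded by $1$ and is harmonic on the Whitney cells of generation at most $m$. Its normal derivatives add up to zero at their vertices outside $U_m$. A subsequence converges at all vertices of Whitney cells. The limit defines a bounded harmonic function on $K\setminus\{x\}$ which is not constant on $B$, contrary to Theorem \ref{liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) The boundedness is Lemma \ref{one}. Let $D$ be an $m$-kernel, and let $\theta$ be its value at some point of $\Omega_{n_1}$. Then $|\theta|\le1$, and by \eqref{kernel} and Lemma \ref{flux},
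\[
\partial^{w,l}f(y)=\int_BD\,d\sigma_f=-\theta\,\partial_Bf(x)+\int_B(D-\theta)\,d\sigma_f.
\]
We have $|D-\theta|\le cA(n,m)$ on $\Omega_n$ by Lemma \ref{dual}, and $|D-\theta|\le1$ everywhere. Also $\sigma_f=-\nu$ on $B_{n_1}$ and $\Omega_n\setminus\Omega_{n-1}\subset U_{n-1}$. Letting $l\to\infty$ and taking the supremum over $y$ and $w$, we obtain
\begin{equation}\label{main}
\begin{aligned}
N_m(f)\le|\partial_Bf(x)|&+c\|\sigma_f\|A(n_1,m)\\
&+c\sum_{n=n_1+1}^mA(n,m)\,|\nu|(\Omega_n\setminus\Omega_{n-1})+|\nu|(B_m).
\end{aligned}
\end{equation}
By \eqref{sub}, Lemma \ref{decay} and dominated convergence, the last three terms tend to zero. The sequence $N_m(f)$ is nonincreasing, so the upper bound follows. The lower bound follows from
\begin{equation}\label{low}
|\partial_Bf(x)-\nu(B_m)|\le N_0N_m(f),
\end{equation}
which is immediate from Definition \ref{def}.

Finally, if $y\in B_m\setminus V_m$, every cell with the vertex $y$ lies in $U_m$. So $\lim N_m(f)$ is the upper limit of all the normal derivatives, in absolute value, as $y\to x$ within $B$. There are finitely many branches, and the last assertion of (a) follows.

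(b) Here we work on the original set. If $x\notin V_0$ is not a local cut point, it has a single branch, and $\partial_Bf(x)=0$ by Lemma \ref{flux}. In the other cases it suffices, by (a), to find $f\in\dom(\Delta_\mu)$ with a nonzero derivative along some branch.

If $x\in V_0$, take $f=H_x$ and use Lemma \ref{flux}. If $x$ has two addresses, it is a vertex of two $n$-cells for large $n$. Use splines with normal derivatives $1$ and $-1$ at $x$ on these two cells, all other data being zero, and apply Lemma \ref{flux} again. In the remaining case $x$ has two branches $B,\tilde B$ along one address. Take a continuous $g$ on $U_{n_0}$, supported in $B_{n_0}\cup\tilde B_{n_0}$ away from the vertices of $U_{n_0}$, with integrals $1$ and $-1$ over the two sets. The function on $U_{n_0}$ with source $-g\mu$ extends to $f\in\dom(\Delta_\mu)$, and $\partial_Bf(x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
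Part (a) follows from \eqref{main}. Since $\sum\mu_{[n]}<\infty$, \eqref{sub} and Lemma \ref{decay} give $\eps_m\to0$.

For (b), let $\mathcal G$ be the set of continuous functions $g$ with compact support in $B\setminus V_0$ and $\int g\,d\mu=0$. For $g\in\mathcal G$, let $f_g$ have source $-g\mu$ and $f_g(x)=0$. Then $\Delta_\mu f_g=g$, the normal derivatives of $f_g$ vanish on $V_0$, and $\partial_Bf_g(x)=0$. Also $\|f_g\|\le c\|g\|_\infty$, and this remains true after the extension to the original set. It suffices to treat the two terms of \eqref{eps} separately, each with a function $g\in\mathcal G$ such that $\|g\|_\infty\le c$.

For the first term, choose a continuous $g_0$ with values in $[0,1]$, supported in $B\setminus V_0$, with $\int_{B_m}g_0\,d\mu\ge\mu(B_m)/2$. Subtract a multiple of a fixed bump function supported in $B\setminus(U_{n_1}\cup V_0)$ to obtain $g\in\mathcal G$. By \eqref{low}, $N_m(f_g)\ge\mu(B_m)/(2N_0)$.

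For the second term, Lemma \ref{dual} gives $y\in\Gamma_m$ such that $D=D_{m,y}$ satisfies
\[
\sum_{n=n_1}^m\mu_{[n]}A(n,m)\le c\sum_{n=n_1}^m\mu_{[n]}\osc(D,\Gamma_n).
\]
Let $\theta$ be the mean of $D$ over $B\setminus U_m$. For each $n$ some point of $\Gamma_n$ has $|D-\theta|\ge\frac12\osc(D,\Gamma_n)$, and this point lies in a Whitney cell $K_v\subset\Omega_m$ of generation $k\le n$. For such a cell $\sum_{n\ge k}\mu_{[n]}\le c\mu_v$. Moreover $D$ is harmonic on $K_v$, and all norms on the space of harmonic functions are equivalent. Summing over the Whitney cells in $\Omega_m$, we get
\[
\sum_{n=n_1}^m\mu_{[n]}\osc(D,\Gamma_n)\le c\sum_v\mu_v\sup_{K_v}|D-\theta|\le c\int_{B\setminus U_m}|D-\theta|\,d\mu .
\]
Call the last integral $I$. It equals $\int Dg_1\,d\mu$, where $g_1$ is $\operatorname{sgn}(D-\theta)$ minus its mean on $B\setminus U_m$, and $g_1=0$ elsewhere. We have $|g_1|\le2$. Approximate $g_1$ in $L^1(\mu)$ by continuous functions with compact support in the open set $B\setminus(U_m\cup V_0)$, and correct the mean by a small bump. This gives $g\in\mathcal G$, vanishing on $U_m$, with $|g|\le3$ and $\int Dg\,d\mu\ge I/2$. As $f_g$ is harmonic on $U_m$, \eqref{kernel} yields
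\[
N_m(f_g)\ge|\partial^{[m]}f_g(y)|=\Bigl|\int Dg\,d\mu\Bigr|\ge I/2.
\]
This proves (b).

The last assertion follows from (b) and the uniform boundedness principle, applied to the continuous seminorms $N_m/(\delta_m\eps_m)$ on the Banach space $\{f\in\dom(\Delta_\mu):\partial_Bf(x)=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $|\tau|\ge n_1$. Each component of $K\setminus\{x'\}$ then meets $F_vK$ in the image under $F_v$ of exactly one component. This defines a permutation of the components, which becomes the identity when $v$ is replaced by a power. So $B'$ exists. By Lemmas \ref{glue} and \ref{flux}, $Z'$ consists of the harmonic functions that vanish outside $B'$ and have zero derivative along $B'$ at $x'$. Hence $TZ'\subset Z'$. We use $\osc(\cdot,K)$ as the norm on $Z'$.

If $h\in Z_{m_i}$, then $h\circ F_{[m_i]}-h(x)\in Z'$. Conversely, choose $L$ with $F_v^LK\cap V_0\subset\{x'\}$. Lemma \ref{restrict} shows that $(T^Lh)\circ F_{[m_i]}^{-1}\in Z_{m_i}$ for $h\in Z'$ and $i\ge L$. Therefore
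\[
A(m_i,m_k)\le\|T^{k-i}\|\quad(0\le i\le k),\qquad
\|T^{k-i+L}\|\le c\,A(m_i,m_k)\quad(L\le i\le k).
\]
In particular $\kappa<1$, by Lemma \ref{decay}. By \eqref{sub}, the sum in \eqref{eps} with $m=m_k$ is comparable to the sum of its terms with $n=m_0',\dots,m_k'$, where $m_i'=|\tau|+i|v|$. Also $\mu(B_{m_k})=\mu_\tau\mu_v^k\mu(B')$. Thus
\[
c^{-1}\Bigl(\mu_v^k+\sum_{i=L}^k\mu_v^i\|T^{k-i+L}\|\Bigr)\le\eps_{m_k}\le c\Bigl(\mu_v^k+\sum_{i=0}^k\mu_v^i\|T^{k-i}\|\Bigr).
\]
If $\kappa=0$, then $T$ is nilpotent. Otherwise $\|T^i\|\asymp(i+1)^{s-1}\kappa^i$. Summing gives the three cases.
\end{proof}

\emph{Remark 1.} Suppose that $c_{pq}>0$ for all $p\ne q$ and that $x'=v_j\in V_0$ is fixed by $F_j$. If $p\in V_0$ lies in a component $Q$ of $K\setminus\{v_j\}$, then $H_p^Q$ is harmonic by Lemma \ref{glue}, and it has the same boundary values as $H_p$. So $H_p$ vanishes outside $Q$. Since $\partial H_p(q)=-c_{pq}\ne0$, all of $V_0\setminus\{v_j\}$ lies in $Q$. Every component meets $V_0$, by periodicity and because $\Gamma_n\ne\emptyset$. So there is one branch, and
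\[
Z'=\{h:\ h(v_j)=\partial h(v_j)=0\}.
\]
The eigenvalues of $T$ are then $\lambda_{j3}/r_j,\dots,\lambda_{jN_0}/r_j$, and we recover \eqref{CQ}.

\emph{Remark 2.} For the upper bound, $\nu$ need not be related to a self-similar measure. The estimate \eqref{main} applies, for instance, to the Laplacian with respect to the Kusuoka measure.

\begin{example}
On the standard Sierpinski gasket, the local cut points are the vertices outside $V_0$. So the normal derivatives of every $f\in\dom(\Delta_\mu)$ tend to zero at every point which is not a vertex. At the fixed point of $F_1F_2$, the matrix $M_1M_2$ has the eigenvalues $1$ and $(7\pm\sqrt{13})/50$. Hence $\eps_{2k}\asymp\bigl((7+\sqrt{13})/18\bigr)^k$. At a vertex we have $\kappa=\mu_j=1/3$, so $\eps_m\asymp m3^{-m}$. In this critical case \cite[Example 3.6]{CQ1} comes arbitrarily close to the rate, and Theorem \ref{thmB}(b) shows that it is the exact order on the unit ball.
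\end{example}

\begin{example}
The Vicsek set is the degenerate example about which Cao and Qiu ask at the end of \cite{CQ1}. There $M_j$ has the eigenvalues $1,1/3,0,0$, and $\mu_j=1/5$. By Remark 1, $\kappa=0$, so the exact rate at every vertex is $5^{-m}$.
\end{example}

\begin{example}\label{hata}
Hata's tree-like set \cite{Ki1} has three boundary points. One of them, $x$, is fixed by $F_1$ and separates the other two. Let $h$ be harmonic, with normal derivative $0$ at $x$ and $\pm1$ at the other two boundary points. Its derivatives along the two branches at $x$ are $\mp1$. By Theorem \ref{thmA}, the normal derivatives of $h$ do not tend to zero at $x$, although $\partial h(x)=0$.
\end{example}

\section{Boundedness and weak continuity of other derivatives}

We start from an identity used in \cite[Section 4]{CQ1}. If $u\in\dom(\Delta_\mu)$, then $u+\int G(\cdot,z)\Delta_\mu u(z)\,d\mu(z)$ is harmonic. Hence
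\[
\lambda^{-1}\beta u|_{F_jV_0}-\beta u|_{V_0}=-\int a_\beta\,\Delta_\mu u\,d\mu.
\]
Applying this to $u=f\circ F_wF_j^k$ and summing over $k<n$ gives
\begin{equation}\label{series}
\begin{aligned}
r_w^{-1}\lambda^{-n}\beta f|_{F_wF_j^nV_0}={}&r_w^{-1}\beta f|_{F_wV_0}\\
&-\mu_w\sum_{k=0}^{n-1}\Bigl(\frac{r_j\mu_j}{\lambda}\Bigr)^k\int a_\beta\cdot(\Delta_\mu f)\circ F_wF_j^k\,d\mu .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmD}]
Write $\rho=r_j\mu_j/|\lambda|$. Clearly (ii) implies (i).

(iii)$\Rightarrow$(ii). The integrals in \eqref{series} are at most $c\|f\|$ in modulus. If $\int a_\beta\,d\mu=0$ and $f\in\X_\varpi$, they are at most $c\|f\|_\X\varpi(r_j^k)$. So under (iii) the series converges, and its sum is at most $c\|f\|_\X$ in modulus. Since $\lambda\ne1$, the vector $\beta$ annihilates constants. By \eqref{osc} and \eqref{GG},
\[
|d^w_\beta f|\le c\,r_w^{-1}\osc(f,K_w)+c\mu_w\|f\|_\X\le c\max_{y\in F_wV_0}|\partial^wf(y)|+c\mu_w\|f\|_\X .
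\]
The right side is uniformly bounded, by Lemma \ref{one}. Now let $w$ begin with $[m]$. Then $\mu_w\le\sum_B\mu(B_m)\le\sum_B\eps_m(B)$. A vertex $y\ne x$ of $K_w$ lies in some $B_m$, and Theorem \ref{thmB}(a) applies to it. If $y=x$, then $\partial^wf(x)=\sum_B\partial_Bf(x)$ by Lemma \ref{flux}. This proves (ii).

(i)$\Rightarrow$(iii). Suppose that $\rho\ge1$, and first let $\X=\X_\varpi$. Taking $\Delta_\mu f=1$ in \eqref{series} shows that $\int a_\beta\,d\mu=0$. By the uniform boundedness principle, $d_\beta^\emptyset$ is a bounded functional on $\X_\varpi$. We may test it on complex-valued functions.

The only address of $v_j$ is $jjj\cdots$, since otherwise $v_j$ would have infinitely many addresses. Choose $L$ with $F_j^LK\cap V_0=\{v_j\}$, and a harmonic function $h$ with $\beta h|_{V_0}=1$. Define $\chi\in\dom(\Delta_\mu)$ to be $h$ on $F_j^LK$. On each other $L$-cell, let $\chi$ be the spline which has the same value and normal derivative as $h$ at the vertices lying in $F_j^LK$, and zero data at the other vertices. Then $\chi$, $\partial\chi$ and $\Delta_\mu\chi$ vanish on $V_0\setminus\{v_j\}$. So the function $\chi_k$, equal to $\chi\circ F_j^{-k}$ on $F_j^kK$ and to zero elsewhere, belongs to $\dom(\Delta_\mu)$. It satisfies $d_\beta^\emptyset\chi_k=\lambda^{-k}$. Put
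\[
f_n=\sum_{k=0}^n(\lambda/|\lambda|)^k\,\varpi(r_j^k)\,(r_j\mu_j)^k\chi_k,
\qquad\text{so that}\qquad
d^\emptyset_\beta f_n=\sum_{k=0}^n\rho^k\varpi(r_j^k).
\]
It remains to show that the $f_n$ are bounded in $\X_\varpi$.

They are uniformly bounded functions. The $k$-th term of $\Delta_\mu f_n$ is $(\Delta_\mu\chi)\circ F_j^{-k}$ times a factor of modulus $\varpi(r_j^k)$, and it vanishes outside $F_j^kK\setminus F_j^{k+L}K$. So at most $L$ terms are nonzero at any point. If $w=j^i$, only the terms with $k>i-L$ are nonzero on $K_w$, and concavity gives $|\Delta_\mu f_n|\le c\,\varpi(r_w)$ there. Otherwise $w$ begins with $j^i$ followed by a letter other than $j$, and only the terms with $i-L<k\le i$ are nonzero on $K_w$. Since $\Delta_\mu\chi$ is piecewise harmonic, \eqref{osc} bounds the oscillation of such a term on $K_w$ by
\[
c\,\varpi(r_j^k)\,r_w/r_j^k\le c\,\varpi(r_w),
\]
because $\varpi(t)/t$ is nonincreasing. So the $f_n$ are bounded in $\X_\varpi$, and (iii) holds.

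Finally, let $\X=\dom(\Delta_\mu)$. Then (i) also holds for $\X_\varpi$ with $\varpi(t)=1/\log(e^2/t)$. For this $\varpi$ the series in (iii) diverges when $\rho\ge1$. Hence $\rho<1$.
\end{proof}

\begin{example}
For the tangential derivative on the standard Sierpinski gasket, $r_j\mu_j=\lambda=1/5$, and $\int a_\beta\,d\mu=0$ by skew-symmetry. It is known that this derivative is not controlled by $\|f\|$ (see the discussion in \cite{RS}), and that a H\"older condition on $\Delta_\mu f$ is sufficient \cite{S,CQ1}. By Theorem \ref{thmD}, existence, boundedness and weak continuity hold on $\X_\varpi$ if and only if $\varpi$ satisfies the Dini condition $\int_0^1\varpi(t)\,dt/t<\infty$.
\end{example}

We end with a question. Regularity of the harmonic structure, which is also assumed in \cite{S,CQ1}, is used throughout this paper, most essentially in Steps 1 and 2 of the proof of Theorem \ref{liouville}. Does Theorem \ref{thmA} remain true when some $r_i\ge1$?

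\end{document}
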